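\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rg}{\mathfrak{r}}
\newcommand{\tg}{\mathfrak{t}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
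\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Einstein nilradicals and closed orbits]{Einstein nilradicals and closed orbits: an elementary proof of Nikolayevsky's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolayevsky attached to every nilpotent Lie algebra a derivation, unique up to automorphism, and showed that the algebra is an Einstein nilradical exactly when its bracket has a closed orbit under a group determined by that derivation. We give a short proof of these results, including the rationality and the positivity assertions. Starting from the nilsoliton equation, the proof needs only linear algebra, calculus and Engel's theorem. It uses neither the structure theory of algebraic groups nor any theorem of geometric invariant theory.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The study of homogeneous Einstein spaces of negative scalar curvature centres on solvmanifolds, all the more so since B\"ohm and Lafuente proved the Alekseevskii Conjecture \cite{BL2}. By the work of Heber \cite{Heb} and Lauret \cite{La1,La3}, the classification of Einstein solvmanifolds comes down to a question about nilpotent Lie algebras. All the Lie algebras below are real and finite-dimensional.

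\begin{definition}
An \emph{Einstein nilradical} is a Lie algebra which occurs as the nilradical of a solvable Lie algebra carrying an Einstein inner product.
\end{definition}

Such an algebra has a \emph{nilsoliton} inner product, and its extension by the corresponding \emph{Einstein derivation} is Einstein (see Section~\ref{s:facts}). Nikolayevsky \cite{Ni2} showed how to find that derivation from the Lie bracket alone, and how to tell whether the inner product exists. Both answers rest on the following notion.

\begin{definition}
A derivation $\phi$ of a Lie algebra $\g$ is \emph{pre-Einstein} if it is diagonalizable over $\R$ and
\begin{equation}\label{eq:pE}
\Tr(\phi\psi)=\Tr\psi \quad\text{for all }\psi\in\Der(\g).
\end{equation}
\end{definition}

The main result of \cite{Ni2} consists of the two theorems below. We write $\ad_\phi$ for the operator $[\phi,\cdot\,]$ on the algebra of derivations. Inequalities for operators refer to their eigenvalues.

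\begin{theorem}[{\cite[Theorem 1]{Ni2}}]\label{t:preE}
{\ }
\begin{enumerate}[\rm 1.]
\item Let $\g$ be a Lie algebra. Then
\begin{enumerate}[\rm (a)]
\item $\g$ has a pre-Einstein derivation;
\item any two such derivations are conjugate under $\Aut(\g)$;
\item their eigenvalues are rational.
\end{enumerate}
\item Let $\phi$ be a pre-Einstein derivation of an Einstein nilradical $\n$. Then every Einstein derivation of $\n$ is, up to automorphism, a positive multiple of $\phi$. Moreover, $\phi>0$ and $\ad_\phi\ge0$.
\end{enumerate}
\end{theorem}

The group $\GL(n)$ acts on $\V=\wedge^2(\R^n)^*\otimes\R^n$ by $g.\nu(X,Y)=g\nu(g^{-1}X,g^{-1}Y)$. Given a nilpotent Lie algebra $\n=(\R^n,\mu)$, $\mu\in\V$, with a pre-Einstein derivation $\phi$, put
\[
\g_\phi=\{A\in\End(\R^n): [A,\phi]=0,\ \Tr A=\Tr(A\phi)=0\},
\]
and let $G_\phi\subset\SL(n)$ be the corresponding connected subgroup. Fix any inner product $\ip$ on $\R^n$ making $\phi$ symmetric. It induces the inner product $\la\nu,\nu'\ra=\sum_{i,j}\la\nu(E_i,E_j),\nu'(E_i,E_j)\ra$ on $\V$, where $\{E_i\}$ is an orthonormal basis.

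\begin{theorem}[{\cite[Theorem 2 and Remark 1]{Ni2}}]\label{t:var}
In this setting, define $f:G_\phi\to\R$ by $f(g)=\|g.\mu\|^2$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\n$ is an Einstein nilradical;
\item $G_\phi.\mu$ is a closed subset of $\V$;
\item $f$ has a critical point;
\item $f$ attains its minimum.
\end{enumerate}
Every critical point $g$ is a global minimum, and $\la g\,\cdot,g\,\cdot\ra$ is then a nilsoliton inner product on $\n$.
\end{theorem}

Our aim is to prove both theorems without the general theories on which they have been based.

The original proof of assertion~1 of Theorem~\ref{t:preE} \cite{Ni1,Ni2} uses the Levi--Mal'cev decomposition of the algebraic Lie algebra $\Der(\g)$ and Mostow's conjugacy theorem for maximal fully reducible subalgebras \cite{Mo2}. Later accounts and extensions \cite{Jab,CBR,ZY} follow that method. We instead choose a basis in which as many derivations as possible are diagonal, and project the identity matrix onto them. This gives existence and rationality at once. Uniqueness comes from an induction inside the kernel of the trace form.

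The hard implication in Theorem~\ref{t:var} is (iii)$\Rightarrow$(ii). In \cite{Ni2} it is quoted from Richardson and Slodowy \cite{RS}, who extended the Kempf--Ness theorem \cite{KN} to real reductive groups. B\"ohm and Lafuente \cite{BL1} gave a self-contained proof of the real theorem, which reduces to tori and then separates closed invariant sets by continuous invariant functions. Closest to ours is the approach which derives closedness from properness; see Azad and Loeb \cite{AL} and Mayrand \cite{May}, and also \cite{BZ}. It needs two facts: the directions transverse to the stabilizer reach the whole orbit, and the norm grows in those directions. The usual source of the first is Mostow's decomposition theorem \cite{Mo1}. Here the first is obtained by differentiating one matrix identity (Lemma~\ref{l:slice}), and the second from the inequality $|a|+a\le e^{2a}$ (Lemma~\ref{l:growth}). We need no complexification, no Hilbert--Mumford criterion, no geometry of symmetric spaces and no structural information about the stabilizer.

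\begin{remark}
Several ideas below are borrowed. The projection of the identity appears in \cite{Ni2} for algebras with a nice basis, and the reason for rationality goes back to \cite[Theorem~4.14]{Heb}. Conjugating step by step along a central series is the classical method for conjugacy theorems such as that of \cite{Mo2}. The proof of the two inequalities in Theorem~\ref{t:preE} condenses known arguments; compare \cite[Section~4]{Heb}, \cite{La2} and \cite[Lemma~2]{Ni1}. The proof of (i)$\Leftrightarrow$(iii) is essentially that of \cite{Ni2}, which builds on \cite[Section~6]{Heb}. The minimization in Lemma~\ref{l:slice} is a matrix form of the nearest-point idea behind Mostow's decomposition, which is also used, for another purpose, in \cite[Lemma~3]{Ni2}. None of these results is assumed.
\end{remark}

Section~\ref{s:facts} recalls the nilsoliton equation and fixes the notation. Theorem~\ref{t:preE} is proved in Section~\ref{s:preE}, and Theorem~\ref{t:var} in Section~\ref{s:var}.

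\section{Einstein solvmanifolds and nilsolitons}
\label{s:facts}

As in \cite[Section~2]{Ni2}, we work with the standard description of Einstein nilradicals (\cite[Theorem~3.7]{La1} together with \cite{Heb,La3}; see \cite[Section~2]{La4}): \emph{a nilpotent Lie algebra $\n$ is an Einstein nilradical if and only if it has an inner product whose Ricci operator satisfies}
\begin{equation}\label{eq:sol}
\ric=c\,\id+\Phi, \qquad c<0,\quad \Phi\in\Der(\n).
\end{equation}
Such an inner product is called nilsoliton, and $\Phi$ is called an Einstein derivation. An abelian algebra satisfies \eqref{eq:sol} with $c=-1$ and $\Phi=\id$. Nothing else about solvmanifolds will be used.

Let $\ip$ be any inner product on $\R^n$, and give $\End(\R^n)$ the inner product $\Tr(AB^*)$. The Ricci operator of a nilpotent Lie bracket $\nu\in\V$ is the symmetric operator given by
\begin{equation}\label{eq:ric}
\la\ric_\nu X,X\ra=\frac14\sum\nolimits_{i,j}\la\nu(E_i,E_j),X\ra^2-\frac12\sum\nolimits_i\|\nu(X,E_i)\|^2 .
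\end{equation}
It is quadratic in $\nu$. Every $g\in\GL(n)$ is an isometric isomorphism
\begin{equation}\label{eq:iso}
(\R^n,\nu,\la g\,\cdot,g\,\cdot\ra)\longrightarrow(\R^n,g.\nu,\ip),
\end{equation}
and so conjugates one Ricci operator to the other.

Differentiating the action of $\GL(n)$ gives the Lie algebra representation
\[
A.\nu=A\nu(\cdot,\cdot)-\nu(A\,\cdot,\cdot)-\nu(\cdot,A\,\cdot)
\]
of $\End(\R^n)$ on $\V$. The adjoint of the action of $A$ is the action of $A^*$, and $A.\nu=0$ means that $A\in\Der(\nu)$. In this notation, \eqref{eq:ric} reads
\begin{equation}\label{eq:moment}
4\Tr(\ric_\nu A)=\la A.\nu,\nu\ra \quad\text{for all }A\in\End(\R^n).
\end{equation}
If $\psi\in\Der(\nu)$ and $B\in\End(\R^n)$, then $\psi.\nu=0$ and $[\psi,B].\nu=\psi.(B.\nu)$. Hence
\begin{equation}\label{eq:der}
\Tr(\ric_\nu\psi)=0, \qquad 4\Tr(\ric_\nu[\psi,B])=\la B.\nu,\psi^*.\nu\ra .
\end{equation}

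Finally, let $\psi$ be a derivation of a Lie algebra $\g$, and let $\g_z\subset\g^{\mathbb C}$ be its generalized eigenspaces. The operator acting on each $\g_z$ as the scalar $\operatorname{Re}z$ commutes with complex conjugation, so it defines an operator $\psi^\R$ on $\g$, diagonalizable over $\R$. It is a derivation, because $[\g_z,\g_w]\subset\g_{z+w}$. Being a polynomial in $\psi$, it commutes with every operator that commutes with $\psi$ and preserves every $\psi$-invariant subspace of $\g$. On such a subspace, $\psi$ and $\psi^\R$ have the same trace.

\section{Pre-Einstein derivation. Proof of Theorem~\ref{t:preE}}
\label{s:preE}

\begin{proof}[Proof of Theorem~\ref{t:preE}]
1. (a) Choose a basis of $\g$ for which the space $\tg$ of diagonal derivations has the largest possible dimension. In the Euclidean space of diagonal matrices, let $\phi$ be the orthogonal projection of $\id$ to $\tg$. We show that the functional
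\[
\ell(\psi)=\Tr((\id-\phi)\psi)
\]
vanishes on $\Der(\g)$. It vanishes on $\tg$ by construction, and on $[\tg,\Der(\g)]$ because $\id-\phi$ commutes with $\tg$. The adjoint action of $\tg$ on $\Der(\g)$ is diagonalizable, so $\Der(\g)$ is the sum of $[\tg,\Der(\g)]$ and the centralizer of $\tg$. Let $\psi$ lie in that centralizer. Then the derivations in $\tg+\R\psi^\R$ are simultaneously diagonalizable, so $\psi^\R\in\tg$ by the choice of the basis. As $\psi$ and $\psi^\R$ have equal traces on each eigenspace of $\phi$, we get $\ell(\psi)=\ell(\psi^\R)=0$.

(b) Let $\rg$ be the kernel of the invariant form $\Tr(\psi_1\psi_2)$ on $\Der(\g)$. It is an ideal. If $\delta\in\rg$ has eigenvalues $a_j+ib_j$, then $\Tr(\delta\delta^\R)=0$ gives $\sum a_j^2=0$, after which $\Tr\delta^2=0$ gives $\sum b_j^2=0$. So $\rg$ consists of nilpotent operators. By Engel's theorem, the ideals $\rg_1=\rg$, $\rg_{k+1}=[\rg,\rg_k]$ of $\Der(\g)$ vanish for large $k$.

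Let $\phi$ and $\phi'$ be pre-Einstein. We claim that for every $k$, some $\Aut(\g)$-conjugate of $\phi'$ has the form
\[
\phi+\zeta+\delta, \qquad \zeta\in\rg,\quad [\phi,\zeta]=0,\quad \delta\in\rg_k .
\]
For $k=1$ this holds with $\zeta=0$, since $\phi'-\phi\in\rg$ by \eqref{eq:pE}. Suppose it holds for $k$. As $\ad_\phi$ is diagonalizable on $\rg_k$, we can write $\delta=\zeta'+[\phi,\eta]$ with $\zeta',\eta\in\rg_k$ and $[\phi,\zeta']=0$. Modulo $\rg_{k+1}$, conjugation by $e^\eta\in\Aut(\g)$ fixes the elements of $\rg$ and sends $\phi$ to $\phi-[\phi,\eta]$. It therefore sends $\phi+\zeta+\delta$ into $\phi+(\zeta+\zeta')+\rg_{k+1}$, which proves the claim.

Taking $k$ large, we find that $\phi'$ is conjugate to $\phi+\zeta$, where $\zeta$ is nilpotent and commutes with $\phi$. But $\zeta$ is the difference of the commuting diagonalizable operators $\phi+\zeta$ and $\phi$, so $\zeta=0$.

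(c) Let $c_{ij}^k$ be the structure constants in the basis chosen in (a). Then $\tg$ consists of the matrices $\diag(x_1,\dots,x_n)$ such that $x_i+x_j=x_k$ whenever $c_{ij}^k\ne0$. These equations have integer coefficients, so the projection of $\id$ to $\tg$ has rational entries. Now apply (b).

2. Take an inner product on $\n=(\R^n,\mu)$ satisfying \eqref{eq:sol}. The derivation $-c^{-1}\Phi$ is symmetric and satisfies \eqref{eq:pE}, by the first equation of \eqref{eq:der}. So it is pre-Einstein. By 1(b), after changing the inner product by an automorphism, we have $\Phi=|c|\phi$, that is,
\begin{equation}\label{eq:solphi}
\ric=|c|\,(\phi-\id).
\end{equation}

Suppose that $[\phi,\psi]=\lambda\psi$ for a nonzero derivation $\psi$. The second equation of \eqref{eq:der}, with $B=\psi^*$, gives
\begin{equation}\label{eq:pos}
\|\psi^*.\mu\|^2=4|c|\Tr(\phi[\psi,\psi^*])=4|c|\Tr([\phi,\psi]\psi^*)=4|c|\,\lambda\,\|\psi\|^2 .
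\end{equation}
Hence $\ad_\phi\ge0$.

Now let $\phi X=\lambda X$ with $X\ne0$. If $X$ is central, then $\la\ric X,X\ra\ge0$ by \eqref{eq:ric}, so $\lambda\ge1$ by \eqref{eq:solphi}. Otherwise \eqref{eq:pos} applies to $\psi=\ad_X$ and gives $\lambda\ge0$. If $\lambda=0$, it also shows that $\psi^*$ is a derivation. Then $\psi^*$ preserves each term of the lower central series of $\n$, while $\psi$ maps each term into the next. So $\psi^*\psi$ is nilpotent, which contradicts $\Tr(\psi^*\psi)>0$. Thus $\phi>0$.
\end{proof}

\section{Closed orbits. Proof of Theorem~\ref{t:var}}
\label{s:var}

We return to the setting of Theorem~\ref{t:var}. Let $\n_j$ be the eigenspaces of $\phi$, with eigenvalues $\lambda_j$. They are mutually orthogonal, and
\[
G_\phi=\Big\{(g_j)\in\prod\nolimits_j\GL(\n_j):\ \det g_j>0,\ \ \sum\nolimits_j\log\det g_j=\sum\nolimits_j\lambda_j\log\det g_j=0\Big\}.
\]
Indeed, the group on the right has Lie algebra $\g_\phi$, and it is connected, being the product of $\prod_j\SL(\n_j)$ and a vector group. Let $U=\prod_j\SO(\n_j)$, and let $\p$ be the space of symmetric elements of $\g_\phi$. Polar decomposition in each block shows that every $g\in G_\phi$ can be written as
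\begin{equation}\label{eq:polar}
g=ue^A, \qquad u\in U,\quad A=\tfrac12\log(g^*g)\in\p .
\end{equation}
Here $A$ depends smoothly on $g$. The group $U$ is compact and preserves the norm on $\V$.

The first lemma removes the directions which do not move the bracket.

\begin{lemma}\label{l:slice}
Let $\nu\in G_\phi.\mu$, and let $\q$ be the orthogonal complement to $\p\cap\Der(\nu)$ in $\p$. Then every point of the orbit has the form $ue^A.\nu$, with $u\in U$ and $A\in\q$.
\end{lemma}

\begin{proof}
Let $\nu'$ be a point of the orbit. The set $S=\{A\in\p: e^A.\nu\in U.\nu'\}$ is closed, and is nonempty by \eqref{eq:polar}. Choose $A\in S$ of the smallest norm. We show that $\Tr(AD)=0$ for every $D\in\p\cap\Der(\nu)$.

Write $e^Ae^{tD}=u_te^{A_t}$ as in \eqref{eq:polar}. Then $A_0=A$, and $A_t\in S$ because $e^{tD}$ fixes $\nu$. By minimality, $\Tr(A\dot A)=0$, where $\dot A$ is the derivative of $A_t$ at $t=0$. Now differentiate the identity
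\[
e^{2A_t}=e^{tD}e^{2A}e^{tD}
\]
at $t=0$, multiply by $B=Ae^{-2A}$ and take the trace. Since $B$ commutes with $A$, the derivative of $\Tr(BA_t^m)$ at $t=0$ is $m\Tr(BA^{m-1}\dot A)$. Summing the exponential series, we get $2\Tr(Be^{2A}\dot A)=2\Tr(A\dot A)=0$ on the left. On the right we get $\Tr(BDe^{2A}+Be^{2A}D)=2\Tr(AD)$.
\end{proof}

For $\nu=g.\mu$, the derivative of $f(e^{tA}g)$ at $t=0$ is $2\la A.\nu,\nu\ra$. So $g$ is a critical point of $f$ if and only if
\begin{equation}\label{eq:crit}
\la A.\nu,\nu\ra=0\quad\text{for all }A\in\g_\phi .
\end{equation}
By \eqref{eq:moment}, this is the same as $\ric_\nu\perp\g_\phi$. The second lemma shows that the norm grows as we move away from such a bracket.

\begin{lemma}\label{l:growth}
If $\nu$ satisfies \eqref{eq:crit}, then for every $A\in\p$,
\[
\|\nu\|^2\le\|e^A.\nu\|^2 \qquad\text{and}\qquad \|A.\nu\|^2\le3\,\|A\|\,\|e^A.\nu\|^2 .
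\]
\end{lemma}

\begin{proof}
The action of $A$ on $\V$ is symmetric. Each of its eigenvalues $a$ has the form $\alpha_k-\alpha_i-\alpha_j$, where the $\alpha_i$ are the eigenvalues of $A$ on $\R^n$, so $|a|\le3\|A\|$. Let $w_a$ be the squared norm of the component of $\nu$ in the $a$-eigenspace. Then $\|e^A.\nu\|^2=\sum e^{2a}w_a$, and $\sum aw_a=0$ by \eqref{eq:crit}. The first inequality follows from $1+2a\le e^{2a}$. For the second,
\[
\|A.\nu\|^2=\sum a^2w_a\le3\|A\|\sum|a|\,w_a=3\|A\|\sum(|a|+a)\,w_a\le3\|A\|\sum e^{2a}w_a . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:var}]
(ii)$\Rightarrow$(iv)$\Rightarrow$(iii). A closed orbit contains a point nearest to the origin, and a minimum is a critical point.

(iii)$\Rightarrow$(ii). Let $g$ be a critical point and $\nu=g.\mu$. By \eqref{eq:polar} and the first inequality of Lemma~\ref{l:growth}, $g$ is a global minimum. Let $\q$ be as in Lemma~\ref{l:slice}. The linear map $A\mapsto A.\nu$ is injective on $\q$, so $\|A.\nu\|^2\ge\varepsilon\|A\|^2$ on $\q$ for some $\varepsilon>0$. The second inequality of Lemma~\ref{l:growth} now gives
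\begin{equation}\label{eq:proper}
\varepsilon\|A\|\le3\,\|ue^A.\nu\|^2 \quad\text{for all }u\in U,\ A\in\q .
\end{equation}
Take a sequence in the orbit which converges in $\V$. By Lemma~\ref{l:slice}, it can be written as $u_me^{A_m}.\nu$, with $u_m\in U$ and $A_m\in\q$. The $A_m$ are bounded by \eqref{eq:proper}. Along a subsequence, $u_m\to u\in U$ and $A_m\to A\in\q$, so the limit $ue^A.\nu$ lies in the orbit.

For the remaining two implications, note that $\g_\phi$ is the orthogonal complement to $\Span(\id,\phi)$ in the centralizer of $\phi$ in $\End(\R^n)$.

(iii)$\Rightarrow$(i). Let $g$ be a critical point and $\nu=g.\mu$. We can assume $\nu\ne0$, as every inner product on an abelian algebra is nilsoliton. Since $g$ commutes with $\phi$, the symmetric operator $\phi$ is a derivation of $\nu$. By \eqref{eq:der}, $\Tr(\ric_\nu[\phi,B])=0$ for all $B$, so $\ric_\nu$ commutes with $\phi$. As $\ric_\nu\perp\g_\phi$, it follows that $\ric_\nu=c\,\id+b\phi$ for some $b,c\in\R$. By \eqref{eq:ric} and \eqref{eq:der},
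\[
\Tr\ric_\nu=-\tfrac14\|\nu\|^2<0 \qquad\text{and}\qquad c\Tr\ric_\nu=\Tr(\ric_\nu^2)>0 .
\]
Hence $c<0$, and $\nu$ satisfies \eqref{eq:sol}. By \eqref{eq:iso}, the inner product $\la g\,\cdot,g\,\cdot\ra$ on $\n$ is nilsoliton.

(i)$\Rightarrow$(iii). As shown in Section~\ref{s:preE}, $\n$ has an inner product $\ip'$ satisfying \eqref{eq:solphi}. The eigenspaces of $\phi$ are orthogonal for both $\ip$ and $\ip'$, so $\ip'=\la e^B\cdot,e^B\cdot\ra$ for some symmetric $B$ commuting with $\phi$. By \eqref{eq:iso}, $\ric_{e^B.\mu}=|c|(\phi-\id)$. Write $B=A+s\,\id+t\phi$ with $A\in\p$. Since $e^{t\phi}$ fixes $\mu$ and $e^s\id$ acts on $\V$ as the scalar $e^{-s}$, the bracket $e^A.\mu$ is a multiple of $e^B.\mu$. Its Ricci operator is therefore a multiple of $\phi-\id$, and so is orthogonal to $\g_\phi$. Thus $e^A$ is a critical point of $f$.
\end{proof}

\begin{remark}
The uniqueness of the nilsoliton inner product up to automorphism and scaling \cite[Theorem~3.5]{La1} was not used, and it follows from the proof. By the last paragraph, every nilsoliton inner product on $\n$ makes it isometrically isomorphic, up to scaling, to a bracket in $G_\phi.\mu$ satisfying \eqref{eq:crit}. Two such brackets $\nu$ and $ue^A.\nu$ both have the minimal norm. As $1+2a<e^{2a}$ for $a\ne0$, the proof of Lemma~\ref{l:growth} gives $A.\nu=0$, so they differ by the orthogonal map $u$.
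\end{remark}

\end{document}
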